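# A short proof that smooth approximation is not a selection principle for the transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ciampa, Crippa and Spirito proved that smooth divergence-free approximations of a rough autonomous vector field in $\mathbb R^3$ can select different flows, and different solutions of the transport equation. We give a short, self-contained proof. The rough field is $x_3\,x/|x|^4$, its approximations are given by one rational formula, and one change of variables turns all the flows into the same shear.

## 1. Introduction

Fix $T>0$ and a divergence-free field $b\in L^1_{\rm loc}(\mathbb R^3;\mathbb R^3)$. Consider

$$
\partial_tu+b\cdot\nabla u=0,\qquad u(0,\cdot)=\bar u\in L^\infty(\mathbb R^3). \tag{1}
$$

A bounded function $u$ is a *distributional solution* if

$$
\int_0^T\!\!\int u\,(\partial_t\varphi+b\cdot\nabla\varphi)\,dx\,dt+\int\bar u\,\varphi(0,\cdot)\,dx=0
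\quad\text{for all }\varphi\in C_c^\infty([0,T)\times\mathbb R^3). \tag{2}
$$

A map $X(t,x)$ is a *measure-preserving regular Lagrangian flow* of $b$ if each $X(t,\cdot)$ preserves Lebesgue measure and, for a.e. $x$, the curve $X(\cdot,x)$ is an absolutely continuous solution of $\dot X=b(X)$, $X(0)=x$.

For Sobolev or $BV$ fields satisfying a growth condition, solutions and flows are unique and stable [1, 7]. For rougher fields uniqueness fails, and one may ask whether smoothing the field still selects a single solution.

### Previous results

Ciampa, Crippa and Spirito [2, Theorems 1.1 and 1.2] showed that it does not; see also their summary [3]. Their theorems assert that there are autonomous divergence-free fields $v_n\in C^\infty(\mathbb R^3)$ and $b$, with $v_n\to b$ in $L^p_{\rm loc}$ for $1\le p\le 4/3$, such that:

- two subsequences of the flows converge in $L^\infty((0,T);L^1_{\rm loc})$ to different flows of $b$;
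- for every bounded datum in a class $\mathcal I$ of smooth functions depending on the cylindrical angle, two subsequences of the solutions converge in $L^\infty((0,T);L^\infty\text{-}w^*)\cap L^\infty((0,T);L^1_{\rm loc})$ to different solutions of (1).

Their proof glues a $BV$ approximation from five pieces and integrates its trajectories piece by piece. It then estimates the flows and their inverses, mollifies, and concludes by $BV$ stability theory and a diagonal argument.

De Lellis and Giri [5] gave a different proof of non-selection, with a *bounded* autonomous field. It is based on Depauw's checkerboard construction [6], and it also uses Ambrosio's theorem and a diagonal argument. It treats one specially chosen datum and gives weak convergence, so it does not contain the statements above. Pitcho [10] extended it to a dense set of time-dependent fields.

Colombo, Crippa and Sorella [4] proved non-selection by convolution and by vanishing diffusivity for time-dependent Hölder fields. See also Huysmans and Titi [9] for vanishing diffusivity. These later constructions all involve infinitely many scales.

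### The result

Write $x=(w,z)\in\mathbb C\times\mathbb R=\mathbb R^3$ and $R_\theta(w,z)=(e^{i\theta}w,z)$. For $\lambda\in\mathbb R$ and $\varepsilon\ge0$ put

$$
b^\lambda_\varepsilon(w,z)=\frac{\big((z+i\lambda\varepsilon)\,w,\ \ z^2+\varepsilon^2\big)}{(|w|^2+z^2+\varepsilon^2)^2}. \tag{3}
$$

At $\varepsilon=0$ the parameter $\lambda$ disappears, and (3) becomes

$$
b(x)=\frac{z\,x}{|x|^4}.
$$

For $t>0$ let

$$
A_t=\{x:\ |x|^4+3tz<0\}.
$$

This set is nonempty, open, bounded and invariant under every $R_\theta$. We will see that it consists of the points that $b$ carries to the origin before time $t$. We call $\bar u$ *axisymmetric on $A_T$* if, for every $\theta$, we have $\bar u\circ R_\theta=\bar u$ a.e. in $A_T$.

**Theorem.** *Let $v_n=b^{0}_{1/n}$ for even $n$ and $v_n=b^{\sqrt2}_{1/n}$ for odd $n$. For every $T>0$ the following hold.*

**(a)** *The fields $v_n$ are smooth, bounded and divergence-free, and $v_n\to b$ in $L^p_{\rm loc}(\mathbb R^3)$ for all $1\le p<3/2$. In particular $b\in L^p_{\rm loc}$ and $\operatorname{div}b=0$ in distributions.*

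**(b)** *Along even and along odd $n$, the flows of $v_n$ converge in $L^\infty((0,T);L^1_{\rm loc})$ to two different measure-preserving regular Lagrangian flows of $b$.*

**(c)** *Let $\bar u\in L^\infty(\mathbb R^3)$. Along even and along odd $n$, the solutions with field $v_n$ and datum $\bar u$ converge in $L^\infty((0,T);L^\infty\text{-}w^*)\cap L^\infty((0,T);L^1_{\rm loc})$ to bounded distributional solutions of (1). The two limits are different if and only if $\bar u$ is not axisymmetric on $A_T$.*

This contains Theorems 1.1 and 1.2 of [2]. The hypotheses are compared in Section 3.

### What is new

The mechanism comes from [2], which builds on a planar example of DiPerna and Lions [7]. A set of trajectories of positive measure passes through one point, and a swirl concentrated near that point rotates them by a prescribed angle.

Our contribution is the family (3) and the proof it allows. The fields are smooth from the start, and one formula gives their flows for all $\varepsilon\ge0$ and all positive and negative times. This removes the gluing, the second regularization, the $BV$ theory and the diagonal argument. We use only the classical method of characteristics and elementary measure theory. The proof also gives a larger range of $p$, allows all bounded data, and identifies exactly when the two limits differ.

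The following picture may help. The trajectories of (3) lie on the hyperboloids $|w|^2=c\,(z^2+\varepsilon^2)$. For $\lambda=0$ they are the meridians. For $\lambda=1$ they are straight lines ruling the hyperboloids, which form the classical Hopf fibration of $\mathbb R^3$ by skew lines (see [8]). As $\varepsilon\to0$ the hyperboloids become cones. The lines cross the axis at the vertex, while the meridians bounce off it.

## 2. Proof

In Steps 1–4 we fix $\lambda\in\mathbb R$ and omit it from the notation. Let $M=\max(1,|\lambda|)$.

### Step 1. The fields

Write $b_\varepsilon=V/D^2$, where $V$ is the numerator in (3) and $D=|x|^2+\varepsilon^2$. Then

$$
\operatorname{div}V=4z,\qquad V\cdot\nabla D=2zD,\qquad |V|^2\le M^2(z^2+\varepsilon^2)D\le M^2D^2 .
$$

Hence, for $\varepsilon>0$,

$$
\operatorname{div}b_\varepsilon=\frac{4z}{D^2}-\frac{2\cdot 2zD}{D^3}=0,\qquad |b_\varepsilon|\le\frac{M}{|x|^2+\varepsilon^2}. \tag{4}
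$$

We have $b_\varepsilon\to b$ pointwise off the origin, and $|x|^{-2}\in L^p_{\rm loc}(\mathbb R^3)$ for $p<3/2$. Dominated convergence gives $b_\varepsilon\to b$ in $L^p_{\rm loc}$. This proves (a).

### Step 2. The flows

Define

$$
g_\varepsilon(z)=\sqrt{z^2+\varepsilon^2}\;e^{i\lambda\arctan(z/\varepsilon)}\quad(\varepsilon>0),
\qquad g_0(z)=|z|\,e^{i\lambda\frac\pi2\operatorname{sgn}z}.
$$

Wherever $z^2+\varepsilon^2>0$, we have $g_\varepsilon'/g_\varepsilon=(z+i\lambda\varepsilon)/(z^2+\varepsilon^2)$. Introduce the coordinates

$$
(a,h)=H_\varepsilon(w,z)=\Big(\frac{w}{g_\varepsilon(z)},\ \frac{z^3}{3}+\varepsilon^2z\Big).
$$

The map $H_\varepsilon$ is a diffeomorphism of $\mathbb R^3$ if $\varepsilon>0$, and of $\mathbb C\times(\mathbb R\setminus\{0\})$ if $\varepsilon=0$. Its differential is block triangular, with determinant $|g_\varepsilon|^{-2}(z^2+\varepsilon^2)=1$. Its inverse is

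$$
G_\varepsilon(a,h)=\big(a\,g_\varepsilon(Z),\,Z\big),\qquad\text{where $Z$ is the real root of }\ \frac{Z^3}{3}+\varepsilon^2Z=h .
$$

This formula also makes sense when $\varepsilon=h=0$, and gives $G_0(a,0)=0$.

In these coordinates the equation $\dot x=b_\varepsilon(x)$ becomes

$$
\dot a=\frac1{g_\varepsilon}\Big(\dot w-\frac{g_\varepsilon'}{g_\varepsilon}\,w\,\dot z\Big)=0,
\qquad
\dot h=\frac{(z^2+\varepsilon^2)^2}{D^2}=\frac1{(1+|a|^2)^2}. \tag{5}
$$

The flow of (5) is the measure-preserving shear $S_t(a,h)=\big(a,\ h+t(1+|a|^2)^{-2}\big)$. Set

$$
X_\varepsilon(t,\cdot)=G_\varepsilon\circ S_t\circ H_\varepsilon\qquad(\varepsilon\ge0,\ t\in\mathbb R). \tag{6}
$$

All three factors preserve Lebesgue measure, so $X_\varepsilon(t,\cdot)$ does too. For $\varepsilon>0$, (6) is the classical flow of $b_\varepsilon$.

For $\varepsilon=0$ write $X=X_0$, which is defined off the null set $\{z=0\}$. Here $(1+|a|^2)^{-2}=z^4/|x|^4$, so (6) reads

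$$
X(t,x)=\begin{cases}(sw,\ sz)&\text{if }s\ge0,\\[2pt]
\big(|s|\,e^{-i\pi\lambda\operatorname{sgn}z}\,w,\ sz\big)&\text{if }s<0,\end{cases}
\qquad s=s(t,x)=\Big(1+\frac{3tz}{|x|^4}\Big)^{1/3}, \tag{7}
$$

with the real cube root. For fixed $x$, this is a Lipschitz function of $s$, and $s$ is locally absolutely continuous in $t$. The curve starts at $x$ and, by (5), solves $\dot X=b(X)$ except at the single time when $s=0$. So $X$ is a measure-preserving regular Lagrangian flow of $b$.

### Step 3. Convergence of the flows

The function $g_\varepsilon(z)$ is jointly continuous in $(\varepsilon,z)\in[0,\infty)\times\mathbb R$. The root $Z$ is jointly continuous in $(\varepsilon,h)$, because the cubic is strictly increasing in $Z$. So, for fixed $x$ with $z\ne0$, formula (6) is continuous in $(\varepsilon,t)$ on the compact set $[0,1]\times[-T,T]$. Therefore

$$
\sup_{|t|\le T}|X_\varepsilon(t,x)-X(t,x)|\to0\qquad(\varepsilon\to0).
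$$

By (4), the speed is at most $M$ outside the unit ball. Hence

$$
|X_\varepsilon(t,x)|\le|x|+1+MT\qquad(|t|\le T) \tag{8}
$$

for $\varepsilon>0$, and in the limit also for $\varepsilon=0$. Dominated convergence now gives, for every ball $K$,

$$
\sup_{|t|\le T}\|X_\varepsilon(t,\cdot)-X(t,\cdot)\|_{L^1(K)}\to0 . \tag{9}
$$

### Step 4. Convergence of the solutions

For $\varepsilon>0$ the field $b_\varepsilon$ is smooth and bounded, so its unique bounded solution with datum $\bar u$ is $u_\varepsilon(t,x)=\bar u(X_\varepsilon(-t,x))$. Put $u(t,x)=\bar u(X(-t,x))$.

Given a ball $K$, use (8) to choose a ball $K'$ containing all trajectories from $K$ for $|t|\le T$ and $\varepsilon\ge0$. The flows preserve measure, so for every $\psi\in C_c^1(\mathbb R^3)$,

$$
\|u_\varepsilon(t)-u(t)\|_{L^1(K)}\le2\|\bar u-\psi\|_{L^1(K')}+\|\nabla\psi\|_\infty\,\|X_\varepsilon(-t,\cdot)-X(-t,\cdot)\|_{L^1(K)} .
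$$

The first term on the right can be made arbitrarily small by the choice of $\psi$. For fixed $\psi$, the second tends to $0$ uniformly in $t$ by (9). Thus $u_\varepsilon\to u$ in $L^\infty((0,T);L^1_{\rm loc})$.

Since $|u_\varepsilon-u|\le2\|\bar u\|_\infty$ and $C_c$ is dense in $L^1$, it follows that

$$
\sup_{0\le t\le T}\int|u_\varepsilon(t)-u(t)|\,|\phi|\,dx\to0\qquad\text{for every }\phi\in L^1(\mathbb R^3). \tag{10}
$$

In particular $u_\varepsilon\to u$ in $L^\infty((0,T);L^\infty\text{-}w^*)$.

By Step 1, and by (10) with $\phi=|b|\mathbf 1_K$,

$$
u_\varepsilon b_\varepsilon-ub=u_\varepsilon(b_\varepsilon-b)+(u_\varepsilon-u)\,b\to0\quad\text{in }L^1((0,T)\times K).
$$

So (2) passes to the limit, and $u$ is a bounded distributional solution of (1).

### Step 5. The limits differ

Now write $X^\lambda$ and $u^\lambda$ for the limits obtained with parameter $\lambda$. The even subsequence converges to $X^0,u^0$, and the odd one to $X^{\sqrt2},u^{\sqrt2}$. Let $0<t\le T$.

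*Flows.* If $x\in A_t$, then $s(t,x)<0$ and $z<0$. By (7),

$$
X^\lambda(t,x)=(|s|e^{i\pi\lambda}w,\ sz).
$$

So $X^{\sqrt2}(t,\cdot)\ne X^0(t,\cdot)$ a.e. in $A_t$. This proves (b).

*Solutions.* Let $y=X^0(-t,x)$ and $s=s(-t,x)$. Then $|y|=|s||x|$ and $y_3=sz$, so

$$
|y|^4+3ty_3=s\,\big(s^3|x|^4+3tz\big)=s\,|x|^4 .
$$

Thus $y\in A_t$ exactly when $s<0$, and in that case $z>0$. By (7), $X^\lambda(-t,x)$ equals $R_{-\pi\lambda}y$ if $y\in A_t$, and equals $y$ otherwise. Since $x\mapsto y$ preserves measure,

$$
\|u^\lambda(t)-u^0(t)\|_{L^1(\mathbb R^3)}=\int_{A_t}|\bar u(R_{-\pi\lambda}y)-\bar u(y)|\,dy . \tag{11}
$$

The sets $A_t$ increase to $A_T$ as $t\uparrow T$. Hence $u^{\sqrt2}=u^0$ a.e. in $(0,T)\times\mathbb R^3$ if and only if $-\pi\sqrt2$ belongs to

$$
\Gamma=\{\theta\in\mathbb R:\ \bar u\circ R_\theta=\bar u\ \text{ a.e. in }A_T\}.
$$

The set $\Gamma$ is a subgroup of $\mathbb R$ containing $2\pi$. It is closed because rotations act continuously on $L^1(A_T)$. As $\sqrt2$ is irrational, $\Gamma$ contains $-\pi\sqrt2$ if and only if $\Gamma=\mathbb R$, that is, if and only if $\bar u$ is axisymmetric on $A_T$. This proves (c). $\qquad\blacksquare$

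## 3. Comparison with the original statement

We refer to the arXiv version of [2].

**The data.** The class $\mathcal I$ consists of the smooth functions $f$ such that, in cylindrical coordinates, $f(r,\theta_1,z)\ne f(r,\theta_2,z)$ whenever $\theta_1\ne\theta_2$. This condition excludes axisymmetry on $A_T$, so our theorem implies [2, Theorem 1.1].

Read literally, however, $\mathcal I$ is empty, because a continuous real function on a circle cannot be injective. The purpose of the condition is to make the datum depend on the angle, and part (c) proves the theorem in that sense. It applies to every bounded continuous datum that is nonconstant on at least one circle $\{|w|=r,\ z=z_0\}\subset A_T$. For example, $\bar u=\arctan x_1$ works for every $T$.

Nor are any data lost by changing the field. The limit flows of [2] differ, up to time $T$, only for starting points in

$$
P_T=\{|w|^2\le z,\ 0<z<2\sqrt T\}.
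$$

Reflecting our example in the plane $z=0$ and multiplying the fields by $c>0$ replaces $A_T$ with $\{|x|^4<3cTz\}$. This set contains $P_T$ for large $c$, since $|x|^4\le z^2(1+z)^2$ on $P_T$.

**The exponent.** Our range $1\le p<3/2$ includes the endpoint $p=4/3$ stated in [2]. The field used there just misses that endpoint. Its horizontal part has size $|w|/z^2$ on $\{|w|^2\le z\}$, and

$$
\int_{|w|^2\le z}\big(|w|/z^2\big)^{4/3}\,dw=\frac{3\pi}{5z}
$$

is not integrable at $z=0$.

**Scope.** Our field belongs to $L^1+L^\infty$, so it satisfies the usual growth condition, as the field in [2] does. Like that field, it is unbounded. We do not reprove the bounded-field theorem of [5], or the results of [4, 9] on convolution and vanishing diffusivity.
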